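\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Critical Velocity of a Weak Magnetic Obstacle in a Binary Superfluid Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the critical velocity $v_c$ of a magnetic obstacle in a two-dimensional symmetric binary superfluid approaches the speed of spin sound $c_s$ as the obstacle becomes weak. For a fixed profile with small integrated strength $q$, we prove that $1-v_c/c_s$ equals $q^{-\nu}e^{-1/(2bq^2)}$ up to a bounded factor, and we obtain $b$ and the universal exponent $\nu\approx6.09$ in closed form. Thus $v_c$ is strictly below $c_s$, although the two agree to all orders in $q$. For a weak Gaussian obstacle that is wide enough to have large $q$, the reduction is instead linear in the obstacle height, with a slope between 1.27 and 1.92 for $^{23}$Na. Both results follow from the full coupled Gross-Pitaevskii equations, with no hydraulic approximation or local Landau criterion.
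\end{abstract}

\maketitle

A mixture of two condensates can carry spin, as well as mass, without friction~\cite{Sonin10}. When the components are equivalent, the mixture has a $\mathbb Z_2$ symmetry and its linear excitations separate into phonons and magnons. Two hyperfine states of $^{23}$Na provide such a system, in which undamped spin currents~\cite{Kim17,Fava18} and both sound modes~\cite{Kim20} have been seen.

The limits of frictionless flow are tested by moving an obstacle through the fluid~\cite{Frisch92}. Kim {\it et al.}~\cite{Kim21} did so with an oscillating {\it magnetic} obstacle, which repels one component and attracts the other. For a height $V_0$ below the value $V_c$ that saturates the polarization, spin waves set in at a speed close to $c_s$, and no half-quantum vortices (HQVs) appeared. How close to $c_s$ is the critical velocity of a weak obstacle? Linear response gives $v_c=c_s$~\cite{Larre26}. Numerical hydrodynamics with a local Landau criterion suggests the empirical line $v_c=c_s(1-V_0/V_c)$~\cite{Jung21}. Jung and Shin computed thresholds numerically from the Gross-Pitaevskii (GP) equations~\cite{Jung23}, and Larr\'e, Michel, and Cherroret recently treated wide repulsive disks in the hydraulic and incompressible approximations~\cite{Larre26}. These approaches leave the weak-obstacle limit undetermined, because nonlinearity and dispersion both matter as $v\to c_s$.

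In this Letter, we analyze this limit for a uniformly moving obstacle in the full GP equations. At fixed width, the gap between $v_c$ and $c_s$ has an essential singularity in the obstacle strength, and we find both its exponent and its power-law prefactor. For wide obstacles we prove a linear law, whose slope exceeds that of the empirical line.

We consider an infinite planar mixture with densities $n_{\uparrow,\downarrow}=|\psi_{\uparrow,\downarrow}|^2\to n/2$ at infinity, obeying
\begin{equation}
i\hbar\partial_t\psi_{\uparrow,\downarrow}=\Big[-\frac{\hbar^2\nabla^2}{2m}\pm V(x-vt,y)+gn_{\uparrow,\downarrow}+g_{\uparrow\downarrow}n_{\downarrow,\uparrow}\Big]\psi_{\uparrow,\downarrow},\qquad 0<g_{\uparrow\downarrow}<g .
\end{equation}
The magnetization is $M=(n_\downarrow-n_\uparrow)/n$, and $V_c=mc_s^2=(g-g_{\uparrow\downarrow})n/2$. A vortex-free steady flow is called stable if it satisfies Landau's condition, that the second variation of the energy in the obstacle frame is positive definite. We define $v_c$ as the supremum of the speeds up to which the ground state at $v=0$ continues as a stable steady flow depending continuously on $v$. The results involve the dimensionless numbers
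\begin{equation}
q=\frac{m}{\hbar^2}\int V\,d^2r,\qquad \Gamma=\frac{9g-g_{\uparrow\downarrow}}{4g_{\uparrow\downarrow}},\qquad b=\frac{\Gamma}{\sqrt3\,\pi}.
\end{equation}
From now on $\hbar=m=c_s=1$, so that $V_c=1$.

{\it Theorem 1.} Let $V=qU$, where $U$ is a Schwartz function with $U(-{\bf r})=U({\bf r})$ and $\int U=1$. There are $q_0,C>0$, depending only on $U$ and $g_{\uparrow\downarrow}/g$, such that for $0<q<q_0$
\begin{equation}
C^{-1}q^{-\nu}e^{-1/(2bq^2)}\le 1-\frac{v_c}{c_s}\le C\,q^{-\nu}e^{-1/(2bq^2)},
\label{law}
\end{equation}
where
\begin{equation}
\nu=\frac32\ln\frac92+3\ln\frac{6}{3+\sqrt5}+3\sqrt3\arcsin\sqrt{\frac38}\approx6.09 .
\label{nu}
\end{equation}
For all $v<v_c$, the flow has $|M|\le Cq$ everywhere.

{\it Theorem 2.} Let $V=V_0e^{-2r^2/\sigma^2}$, so that $q=\pi V_0\sigma^2/2$. Then
\begin{equation}
\limsup_{V_0\to0}\ \sup_{\sigma}\frac{1-v_c/c_s}{V_0/V_c}\le\frac34\sqrt{3\Gamma},\qquad
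\liminf_{q\to\infty}\ \liminf_{\sigma\to\infty}\frac{1-v_c/c_s}{V_0/V_c}\ge\frac12\sqrt{3\Gamma},
\label{wide}
\end{equation}
where $\sigma\to\infty$ is taken at fixed $q$.

We first describe the mechanism and compute the constants. The proofs are in the Supplemental Material. Eliminating the phases and the total density gives
\begin{equation}
DM=V+T(M),\qquad D(k)=1-v^2\cos^2\vartheta_k+k^2/4,
\label{red}
\end{equation}
where $\vartheta_k$ is the angle between the wave vector and the $x$ axis. The $\mathbb Z_2$ symmetry makes $T$ odd, so it begins at third order. Let $\epsilon^2=1-v^2$. For small $\epsilon$, the soft modes are long waves directed almost along $x$. For them $D\approx\epsilon^2+D_0$, with $D_0=k_x^2/4+k_y^2/k_x^2$, and $T(M)\approx\Gamma M^3$. This is a forced modified Kadomtsev-Petviashvili equation. The unforced reduction is known for one-dimensional polarization waves~\cite{Kamchatnov14} and for planar ferromagnets~\cite{Papanicolaou99}.

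The Green's function of $D_0$ is $\gamma_{|y|}(x)$, where $\gamma_Y(x)=(2\pi Y)^{-1/2}e^{-x^2/2Y}$ is the heat kernel. Its cube satisfies
\begin{equation}
\Gamma\gamma_Y^3=\frac{b}{2Y}\,\gamma_{Y/3}.
\end{equation}
The cloud induced by the obstacle therefore acts as a further source, with equal weight in each decade of $Y=|y|$. Let $Q(\ell)$ be the total source within $|y|\le e^\ell$. We represent it as $\gamma_{|y|/3}(x)\,\mu(dy)$, where $\mu$ has atoms $Q(0)/2$ at $y=\pm1$ and density $Q'(\ln|y|)/(2|y|)$ for $|y|>1$. Its field is
\begin{equation}
\mathcal M(x,y)=\int\gamma_{|y-y'|+|y'|/3}(x)\,\mu(dy').
\label{field}
\end{equation}
For slowly varying $Q$, at $Y=e^\ell$ we have $\mathcal M\approx Q\gamma_Y+\frac12Q'\Psi$, where
\begin{equation}
\Psi=\int_{-\infty}^{\infty}\big[\gamma_{Y\tau(z)}-{\bf 1}_{|z|\le1}\gamma_Y\big]\frac{dz}{|z|},\qquad \tau(z)=|1-z|+\frac{|z|}3 .
\end{equation}
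Gaussian integration gives
\begin{equation}
\frac{\int\gamma_Y^2\Psi\,dx}{\int\gamma_Y^3\,dx}=\int_{-\infty}^{\infty}\Big[\sqrt{\frac{3}{1+2\tau(z)}}-{\bf 1}_{|z|\le1}\Big]\frac{dz}{|z|}=\frac{2\nu}{3}.
\label{J}
\end{equation}
Indeed, on $z<0$, $0<z<1$, and $z>1$, the quantity $(1+2\tau)/3$ equals $1+8|z|/9$, $1-4z/9$, and $(8z-3)/9$. These ranges contribute $\ln(9/2)$, $2\ln[6/(3+\sqrt5)]$, and $2\sqrt3\arcsin\sqrt{3/8}$.

Self-consistency requires $Q'=2Y\Gamma\int\mathcal M^3dx\approx bQ^3+\nu bQ^2Q'$, that is,
\begin{equation}
Q'=bQ^3+\nu b^2Q^5+O(Q^7),\qquad Q(0)=q+O(q^3).
\end{equation}
The source becomes of order one at $\ell=1/(2bq^2)-\nu\ln(1/q)+O(1)$. A subsonic cloud extends only to $Y\sim\epsilon^{-2}$, and equating the two scales gives Eq.~(\ref{law}). Marginal growth of this kind also produces the Kondo scale~\cite{Wilson75} and the exponentially long life span at the Fujita exponent of the nonlinear heat equation~\cite{LeeNi92}.

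For a wide obstacle, dispersion is unimportant. Linear response gives $M(0)\approx V_0/\epsilon$, and the nonlinearity increases this value by at most $\Gamma M(0)^3/\epsilon^2$. A magnon packet at the center has negative energy once $3\Gamma M(0)^2>\epsilon^2$. The two resulting estimates are the constants in Eq.~(\ref{wide}).

For $^{23}$Na, $g_{\uparrow\downarrow}/g\approx0.93$, which gives $\Gamma\approx2.17$ and $1/(2b)\approx1.25$. The slope for wide obstacles lies between 1.27 and 1.92. Since $\Gamma>2$ for every miscible repulsive mixture, the unit slope suggested by the data of Ref.~\cite{Jung21} for $V_0/V_c\ge0.1$ cannot persist as $V_0\to0$. Both bounds increase with $(g-g_{\uparrow\downarrow})/g$, in line with the trend reported there.

The weak obstacle of Ref.~\cite{Kim21} had $V_0/V_c\approx0.9$ and $q\approx20$, and it oscillated, so those data do not test either limit. At the same beam width, $q=1$ corresponds to $V_0/V_c\approx0.04$. Our statements are asymptotic and concern an infinite mean-field system, and we have not computed $q_0$ or $C$. They do not identify the excitations emitted above $v_c$, or exclude steady flows disconnected from the ground state.

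In conclusion, we have obtained the critical velocity of a weak magnetic obstacle in the two regimes set by its integrated strength. Stable flow ends strictly below $c_s$, while the polarization is still far from saturation. The gap is linear in the strength for wide obstacles and exponentially small for small $q$. A natural next question is whether an arbitrarily weak obstacle, kept long enough between $v_c$ and $c_s$, eventually creates HQVs.

\clearpage
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

The GP system has no maximum principle. We use positivity in Fourier space instead, a device familiar from blow-up problems~\cite{MS01}. We also bound stable solutions by combining the equation with the stability inequality, in the manner of Ref.~\cite{CR75}.

Convolutions and norms $\|\cdot\|_r$ in Fourier space use the measure $d^2k/(2\pi)^2$, and pointwise inequalities hold almost everywhere. We write $\langle k\rangle^2=1+k^2$, $\|h\|_D^2=\langle h,Dh\rangle$, and $\lesssim$ for inequality up to a constant that is uniform in $0\le v<1$.

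\subsection*{Reduction to the magnetization}

Write $n_j=n(1+\eta_j)/2$ with $\eta_{\downarrow,\uparrow}=N\pm M$. Let $\kappa=(g+g_{\uparrow\downarrow})/(g-g_{\uparrow\downarrow})>1$, and let ${\bf e}$ be the unit vector along $x$. The velocity ${\bf u}$ of each component enters the energy in the obstacle frame through the strictly convex term $\frac n2\int[\frac12(1+\eta)u^2-v\eta\,{\bf e}\cdot{\bf u}]$. We minimize over gradient fields in $L^2$, and denote the projection onto them by $\Pi$. The energy divided by $n$ becomes
\begin{align}
F&=\tfrac12K(N+M)+\tfrac12K(N-M)+\int\big(\tfrac12\kappa N^2+\tfrac12M^2-VM\big),\\
K(\eta)&=\int\frac{|\nabla\eta|^2}{8(1+\eta)}-\frac{v^2}2\big\langle\Pi\eta{\bf e},(1+\Pi\eta\Pi)^{-1}\Pi\eta{\bf e}\big\rangle .
\end{align}
Steady flows are critical points of $F$ with $N,M\in\mathcal X=\{h:\langle k\rangle^2\hat h\in L^1\cap L^2\}$, a space that contains $H^4$. Continuity in $v$ is meant in $\mathcal X$, and stability means that the Hessian of $F$ is coercive on $H^1\times H^1$. At $v=0$, $F$ is convex, so its critical point is the ground state.

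Expanding, $K'(\eta)=(D-1)\eta+\sum_{n\ge2}K_n(\eta)$, where the $n$-linear symbol of $K_n$ is bounded by $C^n\prod\langle p_i\rangle^2$. The equation for $N$ is
\[
(D+\kappa-1)N=-\tfrac12\sum_{n\ge2}[K_n(N+M)+K_n(N-M)].
\]
Let $f=\langle k\rangle^2|\hat M|$. For small $\|f\|_1$, iteration gives a unique small solution, which is even under $M\to-M$. Here each factor $(D+\kappa-1)^{-1}\lesssim\langle k\rangle^{-2}$ cancels the weight of its line, and the series is majorized by that of the scalar equation $N=\sum_{n\ge2}C^n(N+M)^n$.

Substitution gives Eq.~(\ref{red}) with $T=T_3+T_5+\cdots$. Each $T_n$ is a gradient, with a real even symbol $\Theta_n$ satisfying
\begin{equation}
|\Theta_n|+|\partial_v\Theta_n|\le C^n\textstyle\prod_i\langle p_i\rangle^2 .
\label{sym}
\end{equation}
The kernel of $T_n'(M)$ is bounded by $nC^n\langle p\rangle^2f^{*(n-1)}(k-p)$. It is Hermitian, so $\langle p\rangle^2$ can be replaced by $\langle k\rangle\langle p\rangle$. With $H=\langle k\rangle|\hat h|$,
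\begin{equation}
|\langle h,T_n'(M)h\rangle|\le nC^n\big\|f^{*(n-1)/2}*H\big\|_2^2 .
\label{hess}
\end{equation}
The same symmetry argument shows that the $NN$ block of the Hessian is coercive. Stability is thus equivalent to coercivity of $D-T'(M)$. Small stable flows are locally unique, so the family that defines $v_c$ is unique and even in ${\bf r}$ while it stays small. In particular, $\hat M$ is real.

Let $P$ be the symmetric four-linear form with $P(M,M,M,M)=\langle M,T_3(M)\rangle$. The quartic terms of $F$ give
\begin{equation}
\tfrac14P(M,M,M,M)=\frac{v^2}2\|\Pi M\Pi M{\bf e}\|_2^2+\tfrac12\big\langle K_2(M),(D+\kappa-1)^{-1}K_2(M)\big\rangle-\tfrac18\int M^2|\nabla M|^2 .
\label{quartic}
\end{equation}
The symbol of $K_2$ is $v^2/2$ times a sum of three products of cosines, plus $O(p_1^2+p_2^2)$. For vanishing momenta along $x$ at $v=1$, we therefore have $\Theta_3=2+9/[2(\kappa-1)]=\Gamma$. Bounding every cosine by one gives
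\begin{equation}
|\Theta_3|\le\Gamma\textstyle\prod_i(1+C_1p_i^2).
\label{max}
\end{equation}
Put $d=\min(1,\sqrt D)$. For $|p_i|\le1$, the symbol is Lipschitz in $v$, in the momenta, and in the matrices $\Pi(p)$, and $\|\Pi(p)-{\bf e}{\bf e}^T\|=|\sin\vartheta_p|$. Together with Eq.~(\ref{sym}), this gives, for $k=p_1+p_2+p_3$,
\begin{equation}
|\Theta_3-\Gamma|\lesssim\prod_i\langle p_i\rangle^2\Big[\sum_id(p_i)+\sum_{i<j}|\sin\vartheta_{p_i+p_j}|+d(k)\Big].
\label{dev}
\end{equation}

\subsection*{Estimates for small flows}

Let $\rho(k)^2=k_x^2+|k_y|$ and $B=\{\rho\le1\}$. The function $\rho$ is subadditive, and $\{\rho\le r\}$ has area $8r^3/3$. Integrability and scaling give
\begin{equation}
\rho^{-2}*\rho^{-2}\lesssim\rho^{-1},\qquad\rho^{-1}*\rho^{-5/2}\lesssim\rho^{-1/2},\qquad\|\rho^{-2}*H\|_2\lesssim\|\rho H\|_2 .
\label{conv}
\end{equation}
The last inequality follows from the first two by Schur's test with weight $\rho^{-5/2}$.

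We have $D\ge\max(\epsilon^2,\sin^2\vartheta_k,\rho^2/5)$, and $D$ is comparable to $d^2\langle k\rangle^2$. Let $G=1/D$ and $G_0=1/D_0$, and let $G_1=1/D_1$ be $G$ at $v=1$. Since $D_0-D_1=k_y^4/(k_x^2k^2)-k_y^2/4$, and each of these two terms is at most $D_0D_1$, we obtain the first of the bounds
\begin{equation}
|G_1-G_0|\le1,\qquad0\le G_1-G\lesssim\rho^{-2}(\epsilon/\rho)^{1/2},\qquad\|G{\bf 1}_B\|_2\lesssim\epsilon^{-1/2}.
\label{G}
\end{equation}
The other two follow from the lower bounds on $D$.

We use the norm $\|M\|_*=\|f\|_1+\|d^{0.52}f\|_2$. By H\"older's inequality it controls $\|f\|_r$ for $0.68\le1/r\le1$. If $\hat h$ is supported in $B$, then
\begin{equation}
\|\hat h\|_1\lesssim\|h\|_D,\qquad\|\hat h\|_{4/3}\lesssim\epsilon^{-1/4}\|h\|_D,\qquad\|h\|_*\lesssim\epsilon^{-0.48}\|h\|_D .
\label{emb}
\end{equation}

Set $j(k)=q$ for Theorem 1 and $j=\hat V$ for Theorem 2. Let $E_V=\|\hat V{\bf 1}_{B^c}\|_{L^1\cap L^2}+\sup_BG|\hat V-j|$. In the first case $E_V\lesssim q$, and in the second $E_V$ is exponentially small as $\sigma\to\infty$ at fixed $q$. The function $\bar a=j+\Gamma\widehat{M^3}$ depends continuously on $M\in\mathcal X$ in the supremum norm.

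{\it Lemma 1.} An even solution of Eq.~(\ref{red}) with small $\|M\|_*$ has the form $\hat M=Ga+e$, where $a$ is real, bounded, and supported in $B$, and $\|\langle k\rangle^2e\|_{L^1\cap L^2}\lesssim E_V+\|M\|_*^3$. On $B$,
\begin{equation}
|a-\bar a|+|a-j-\Gamma(Ga)^{*3}|\lesssim(\|M\|_*+E_V)^3 .
\label{model}
\end{equation}

{\it Proof.} We first show that $\widehat{T(M)}=\Gamma\widehat{M^3}+E+E'$, with $|E|\lesssim\|M\|_*^3$ and $|E'|\lesssim d\,f^{*3}$. By Young's inequality, the terms with $n\ge5$ are bounded by $C^n\|f\|_{5/4}^5\|f\|_1^{n-5}$. In Eq.~(\ref{dev}), the term $d(k)$ gives $E'$, and each $d(p_i)$ gives at most $C\|df\|_2\|f\|_{4/3}^2$.

For the term $|\sin\vartheta_{p_1+p_2}|$ we may assume $p_1,p_2\in B$, since $d\gtrsim1$ outside $B$. Suppose that $\rho(p_2)\le\rho(p_1)\in(2^{-i-1},2^{-i}]$. On this shell, $f$ has $L^2$ norm $\lesssim2^{0.52i}\|M\|_*$. Its convolution with $f$ therefore has $L^{1/0.18}$ norm $\lesssim2^{0.52i}\|M\|_*^2$. Integrating over $p_x$ first gives $\int_{\rho\le R}|\sin\vartheta_p|^rd^2p\lesssim R^4$ for $r>1$. The sine thus has $L^{1/0.14}$ norm $\lesssim2^{-0.56i}$ on the relevant set. Since $0.18+0.14+0.68=1$, the contribution is $\lesssim2^{-0.04i}\|M\|_*^3$, which is summable.

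Now put $a=(\bar a+E){\bf 1}_B$. On $B$, $e=G(\hat V-j+E')$ and $|GE'|\lesssim\rho^{-1}f^{*3}$. The latter has $L^2$ norm $\lesssim\|M\|_*^3$, because $f^{*3}\in L^{25}$. Outside $B$, $e=\hat M$, and Eq.~(\ref{red}) gives
\begin{equation}
\|f{\bf 1}_{B^c}\|_{L^1\cap L^2}\lesssim E_V+\|f\|_{L^1\cap L^{4/3}}^3 .
\label{high}
\end{equation}
Finally, $|\hat M^{*3}-(Ga)^{*3}|\lesssim\|e\|_2(\|f\|_{4/3}+\|e\|_{4/3})^2$. $\square$

{\it Lemma 2.} Let $M$ be a stable solution, and let $\|M\|_*$ and $\|M_0\|_*$ be small. Suppose that $h=M-M_0$ satisfies $|P(M_0,M_0,h,h)|\le\|h\|_D^2/6$. Then $\|h\|_D\lesssim\|G^{1/2}\hat R\|_2$, where $R=V+T(M_0)-DM_0$.

{\it Proof.} Let $P_i$ denote $P$ with $i$ arguments equal to $h$ and the rest equal to $M_0$. The equation and stability give
\begin{align*}
\|h\|_D^2&=\langle R,h\rangle+3P_2+3P_3+P_4+\cdots,\\
\|h\|_D^2&\ge3P_2+6P_3+3P_4+\cdots .
\end{align*}
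The dots stand for the terms with $n\ge5$. These are small multiples of $\|h\|_D^2$, by Eq.~(\ref{hess}) and
\[
\|f*f*H\|_2\le\|f\|_{4/3}^2\|H{\bf 1}_B\|_1+\|f\|_1^2\|H{\bf 1}_{B^c}\|_2 .
\]
Twice the first line minus the second yields $\|h\|_D^2\le2\langle R,h\rangle+3P_2-P_4+\cdots$. By Eq.~(\ref{quartic}), $-P_4\le2\sup|h|^2\,\|h\|_D^2$. Every term except $2\langle R,h\rangle$ can now be absorbed on the left. $\square$

\subsection*{Comparison functions}

In this section and the next, $V=qU$. We choose constants in the order $C_*$, $C_0$, $L$, $\delta$, and then take $q$ small. For $\|M\|_*\le C_*q$, the error in Eq.~(\ref{model}) is at most $C_0q^3$. We take $L$ large and $\delta$ small, with $L\delta^2\le1$. Implicit constants are independent of these four unless stated otherwise.

Let $0\le\chi\le1$ be smooth, equal to one on $[0,1]$, positive on $[0,2)$, and zero beyond. For each sign, let $Q$ solve
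\begin{equation}
Q'=(bQ^3+\nu b^2Q^5\pm LQ^7)\,\chi(Q/\delta),\qquad Q(0)=q\pm Lq^3 .
\end{equation}
Then $Q$ is increasing, $Q\le2\delta$, and $Q$ varies slowly:
\begin{equation}
Q'/Q+|Q''|/Q'\le CQ^2\le10^{-3}.
\label{slow}
\end{equation}
Define $\ell_\pm$ by $Q(\ell_\pm)=\delta$, and put $\Lambda_\pm=e^{-\ell_\pm/2}$. Integration gives
\begin{equation}
\ell_\pm=\frac1{2bq^2}-\nu\ln\frac1q+O_{L,\delta}(1).
\label{time}
\end{equation}
For $k\in B$, put $s=\ln\rho^{-2}$ and
\begin{equation}
A_\pm(k)=Q(0)+\int_1^\infty\cos(k_yY)\,e^{-k_x^2Y/6}\,Q'(\ln Y)\frac{dY}Y ,
\end{equation}
and set $A_\pm=0$ outside $B$.

{\it Lemma 3.} On $B$, $A_\pm=Q(s)+O(Q(s)^3)$. For $\Lambda_\pm\le\rho\le1$,
\begin{equation}
\pm\big[A_\pm-q-\Gamma(G_1A_\pm)^{*3}\big]\ge C_0q^3 .
\end{equation}

{\it Proof.} We drop the subscript on $A$. For $Y<\rho^{-2}$, we have $\cos(k_yY)e^{-k_x^2Y/6}=1+O(\rho^2Y)$. For $Y>\rho^{-2}$, we integrate by parts, using that $Q'(\ln Y)/Y$ decreases and $|k_x^2/6+ik_y|\gtrsim\rho^2$. This proves the first claim.

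Let $S=\gamma_{|y|/3}\,\mu$ be the source of the field $\mathcal M$ in Eq.~(\ref{field}), so that $\hat{\mathcal M}=G_0\hat S$. On $B$, $\hat S=A+O(q\rho^2)$. Outside $B$, the same integration by parts gives $|\hat S|\lesssim qe^{-k_x^2/6}$. We also have $A\lesssim q\rho^{-0.002}$ and $\int G_0\,dk_y=2\pi$. By Eq.~(\ref{G}), $\hat{\mathcal M}-G_1A$ is then $O(q)$ in $L^1\cap L^2$. Young's inequality gives
\begin{equation}
(G_1A)^{*3}=\widehat{\mathcal M^3}+O(q^3).
\label{cube}
\end{equation}

To estimate $\mathcal M$ at $|y|=Y=e^\ell\ge1$, we use the norm
\[
[u]_Y=\sup_x\sqrt Y\,(1+|x|/\sqrt Y)^{3/4}|u(x)| .
\]
The bracket in the definition of $\Psi$ has norm $\lesssim\min(|z|,|z|^{-1/8})$. The same bound holds after applying $\sqrt Y\partial_x$, or $Y\partial_y$ at fixed $y'=yz$ away from $|z|=1$. Put $\mathcal M_1=\mathcal M-Q\gamma_Y$. By Eq.~(\ref{slow}),
\begin{align}
[\mathcal M_1]_Y+[\sqrt Y\partial_x\mathcal M_1]_Y+[Y\partial_y\mathcal M_1]_Y&\lesssim Q^3+qY^{-1/2},\label{m1}\\
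[\mathcal M_1-\tfrac12Q'\Psi]_Y&\lesssim Q^5+qY^{-1/2}.\label{m2}
\end{align}
The terms $qY^{-1/2}$ cover the range $|z|\le1/Y$, including the atoms. The jump at $|z|=1$ adds only $Q'\gamma_Y$ to $|Y\partial_y\mathcal M_1|$. For Eq.~(\ref{m2}) we used $|Q'(\ell+u)-Q'(\ell)|\lesssim Q(\ell)^5|u|e^{|u|/200}$. On the strip $|y|\le1$ we have $[\mathcal M]_1\lesssim q$, so the strip contributes $O(q^3)$ to $\widehat{\mathcal M^3}$.

On $|y|>1$, the residual is
\[
\mathcal R=\Gamma\mathcal M^3-S=\frac{bQ^3-Q'}{2Y}\gamma_{Y/3}+\Gamma(\mathcal M^3-Q^3\gamma_Y^3).
\]
Let $s\le\ell_\pm$. The function $bQ^3-Q'$ is $O(Q^5)$ for $\ell\le s$, and its derivative is $O(Q^5)$ for all $\ell$. Equation~(\ref{m1}) therefore gives
\[
Y\!\int\Big[\Big(1+\frac{|x|}{\sqrt Y}\Big)|\mathcal R|+\sqrt Y|\partial_x\mathcal R|+Y|\partial_y\mathcal R|\Big]dx\lesssim\omega(\ell)\equiv Q(\ell)^5[1+(\ell-s)_+]+q^3e^{-\ell/4}.
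\]
In $\hat{\mathcal R}(k)$, we replace the plane wave by one for $\ell<s$. For $\ell>s$, we integrate by parts once, in $x$ if $k_x^2\ge\rho^2/2$ and in $y$ otherwise. The total error is
\[
\lesssim\omega(s)+\int_0^\infty\omega(\ell)e^{-|\ell-s|/2}d\ell\lesssim Q(s)^5+q^3 .
\]
Equations~(\ref{m2}) and (\ref{J}) evaluate the remaining integral:
\[
\hat{\mathcal R}(k)=\int_0^s\big[bQ^3+\nu b^2Q^5-Q'+O(Q^7)\big]d\ell+O\big(Q(s)^5+q^3\big).
\]
Since $Q(s)^5\lesssim q^5+\int_0^sQ^7d\ell$, Eq.~(\ref{cube}) now yields
\[
A-q-\Gamma(G_1A)^{*3}=Q(0)-q-\hat{\mathcal R}+O(q^3)=[\pm L+O(1)]\Big(q^3+\int_0^sQ^7d\ell\Big).
\]
Taking $L$ large completes the proof. $\square$

\subsection*{Obstacle with a fixed profile}

{\it Stable flow for $\epsilon\ge\Lambda_+$.} Write $\Lambda=\Lambda_+$. Consider an even solution with
\begin{equation}
\|M\|_*\le C_*q,\qquad q/2\le\bar a\le\sqrt\delta\quad\text{on }B .
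\label{boot}
\end{equation}
At $v=0$, where $D\ge1$, the contraction principle gives such a solution. We show that these bounds imply strictly stronger ones.

First, $0\le a\le2\sqrt\delta$. The convolution in Eq.~(\ref{model}) is then nonnegative, so $\bar a\ge q-C_0q^3$.

Next let $w=(a-A_+)_+$ and $W=\sup w\,(\rho/\Lambda)^{1/2}$. For $\rho\ge\Lambda$, Lemma 3 and Eq.~(\ref{conv}) give
\begin{equation}
w\le3\Gamma(Ga)^{*2}*(Gw)\lesssim\delta W(\Lambda/\rho)^{1/2}.
\label{comp}
\end{equation}
Hence $W\le\max(2\sqrt\delta,C\delta W)$, so $W\le2\sqrt\delta$. Inserting this in Eq.~(\ref{comp}) gives $a\le2Q(s)$ for $\rho\ge\Lambda$.

For $\rho(k)<\Lambda$, we split $(Ga)^{*3}(k)$ according to $r=\max_i\rho(p_i)$. Since $G\le\Lambda^{-2}$, the part with $r\le3\Lambda$ is $O(\delta^{3/2})$. If $r>3\Lambda$, a second momentum has $\rho\ge r/3$. With $Q$ evaluated at $\ln r^{-2}$, this part is
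\[
\lesssim\int_{3\Lambda}^1\frac{Q^2}{r^4}\big(rQ+\sqrt\delta\Lambda\big)r^2dr\lesssim\int_0^{\ell_+}Q^3d\ell+\delta^{5/2}\lesssim\delta .
\]
Thus $\bar a\lesssim\delta$ and $a\lesssim Q(s)\lesssim q\rho^{-0.002}$ throughout $B$. Because $2(2.002-0.52)<3$, Lemma 1 gives $\|M\|_*\lesssim q$. For large $C_*$ this is at most $C_*q/3$, and all the bounds in Eq.~(\ref{boot}) have been improved.

Equation~(\ref{conv}) also gives
\begin{equation}
\|f*H\|_2\lesssim\|f\|_1\|H{\bf 1}_{B^c}\|_2+\|\langle k\rangle^2e\|_2\|H{\bf 1}_B\|_1+\sqrt\delta\,\|\rho H{\bf 1}_B\|_2\lesssim\sqrt\delta\,\|h\|_D ,
\label{hardy}
\end{equation}
where $\|h\|_D$ may be taken at any subsonic speed. By Eq.~(\ref{hess}), $D^{-1}T'(M)$ has norm $O(\delta)$ with respect to $\|\cdot\|_D$, so the flow is stable.

Treating $B^c$ and $B$ separately, we find $\|D^{-1}T'h\|_{\mathcal X}\lesssim q^2\|h\|_{\mathcal X}+\Lambda^{-1}\|h\|_D$. Thus $1-D^{-1}T'$ has an inverse on $\mathcal X$ that is bounded uniformly for $\epsilon\ge\Lambda$. The implicit function theorem continues the solution with bounded $dM/dv$, and Eq.~(\ref{boot}) persists by continuity. The stable family therefore reaches $\epsilon=\Lambda_+$. We call this last flow $M_0$.

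{\it End of the stable family.} Suppose that the family continues to $\epsilon=10^{-I}\Lambda_-$, where $I$ is a large integer independent of $q$. By Eq.~(\ref{time}), $\Lambda_+/\epsilon$ is bounded independently of $q$ on this further stretch.

While $\|M\|_*\le C_*q$, Lemma 2 applies, by Eq.~(\ref{hardy}). The speed differs from that of $M_0$ by at most $\Lambda_+^2$, so Eqs.~(\ref{sym}) and (\ref{G}) give $\|R\|_2\lesssim\Lambda_+^{3/2}$. Hence $\|M-M_0\|_D\lesssim\Lambda_+^{3/2}/\epsilon$. By Eq.~(\ref{emb}), the part of $M-M_0$ with frequencies in $B$ has $*$-norm
\[
\lesssim(\Lambda_+/\epsilon)^{1.48}\Lambda_+^{0.02}=o(q).
\]
By Eq.~(\ref{high}), the part of $M$ outside $B$ has norm at most $C_*q/3$. So $\|M\|_*\le C_*q$ persists along the whole family. As before, so does $\bar a\ge q/2$. At the final speed, therefore,
\begin{equation}
a\ge q-C_0q^3+\Gamma(Ga)^{*3},\qquad a\ge0\quad\text{on }B .
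\label{super}
\end{equation}

Now let $w=(A_--a)_+$ and $W=\sup w\,(\rho/\Lambda_-)^{1/2}$. We have $w\le3\delta$ everywhere. For $\rho\ge\Lambda_-$, Lemma 3 and Eq.~(\ref{G}) give
\[
w\le3\Gamma(G_1A_-)^{*2}*\big[Gw+(G_1-G)A_-\big]\lesssim\delta^2(W+\delta)(\Lambda_-/\rho)^{1/2}.
\]
As above, $W\le3\delta$, and so $w\lesssim\delta^3$ for $\rho\ge\Lambda_-$. In particular, $a\ge\delta/2$ for $\Lambda_-\le\rho\le10\Lambda_-$.

Let $Z_r=\{\rho\le r,\ |k_x|>r/10\}$. For $\epsilon\le r\le1$ and $\rho(k)\le r$, we claim that
\begin{equation}
\Gamma(G{\bf 1}_{Z_r})^{*3}(k)\ge c>0 .
\label{box}
\end{equation}
Indeed, $G\gtrsim r^{-2}$ on $Z_r$, and the triples in $Z_r$ with sum $k$ have measure $\gtrsim r^6$. To see the latter, rescale to $r=1$, assume $k_x\ge0$, and take $p_1,p_2$ near $(0.3+0.3k_x,\,k_y/3)$.

Put $r_i=10^{1-i}\Lambda_-$, and let $a_i$ be the essential infimum of $a$ on $\rho\le r_i$. The sets $Z_{r_i}$ are disjoint, so Eqs.~(\ref{super}) and (\ref{box}) imply
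\[
a_0\ge c(\delta/2)^3,\qquad a_I\ge c\sum_{i=0}^Ia_i^3 .
\]
The second inequality gives both $a_I\ge cIa_0^3$ and $a_I\le c^{-1/2}$. These contradict each other once $I$ is large, depending only on $c$ and $\delta$.

Consequently $10^{-2I}\Lambda_-^2\le1-v_c^2\le\Lambda_+^2$. With Eq.~(\ref{time}) and $\sup|M|\le\|M\|_*\le C_*q$, this proves Theorem 1. $\square$

\subsection*{Wide Gaussian obstacle}

{\it Upper bound on the slope.} Here $\hat V=qe^{-\sigma^2k^2/8}$ and $\|\hat V\|_1=V_0$. The angular mean of $(1-v^2\cos^2\vartheta)^{-1}$ is $1/\epsilon$, so $\|G\hat V\|_1\le V_0/\epsilon$.

Fix $\lambda>\frac32\sqrt{3\Gamma}$. Put $\epsilon_1^2=\lambda V_0$, $m_1=3V_0/(2\epsilon_1)$, and $w(k)=1+C_1k^2$. As $V_0\to0$, uniformly in $\sigma$ and in $\epsilon\ge\epsilon_1$,
\[
wG\le\epsilon_1^{-2},\qquad\|wG\hat V\|_1\le[\tfrac23+o(1)]\,m_1 .
\]
Let $\beta=3\Gamma m_1^2/\epsilon_1^2=27\Gamma/(4\lambda^2)<1$, and consider the ball $\|w\hat M\|_1\le m_1$. By Eqs.~(\ref{sym}) and (\ref{max}), $D^{-1}T(M)$ has norm at most $[\beta/3+o(1)]m_1$ on this ball. Its Lipschitz constant is at most $\beta+o(1)$ in both the weighted $L^1$ and $L^2$ norms.

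Equation~(\ref{red}) thus has a solution in $\mathcal X$ that is continuous in $v$. The argument for Eq.~(\ref{hess}), with weight $w$, gives $\langle h,T'h\rangle\le[\beta+o(1)]\|h\|_D^2$, so this solution is stable. Hence $1-v_c^2\le\lambda V_0$, which proves the first inequality in Eq.~(\ref{wide}).

{\it Lower bound on the slope.} Fix $\lambda>0$. Suppose that, for arbitrarily large $q$, there are arbitrarily large $\sigma$ for which the stable family reaches $\epsilon^2=\lambda V_0$. We must show that $\lambda^2\ge3\Gamma$. Fix such a $q\ge\pi/(2\lambda)$, so that $\epsilon\ge1/\sigma$ along the family. Constants may now depend on $q$.

While $\|M\|_*$ is small, Lemma 2 with $M_0=0$ gives
\[
\|M\|_D^2\lesssim\int(G_0+1)\hat V^2\,d^2k\lesssim\sigma^{-1}.
\]
Equations~(\ref{emb}) and (\ref{high}) then give $\|M\|_*\lesssim\sigma^{-0.02}$, so the smallness persists. They also give $\|f\|_{4/3}\lesssim\sigma^{-1/4}$. In the proof of Lemma 1, $\|GE'{\bf 1}_B\|_{4/3}\lesssim\|f^{*3}\|_4\le\|f\|_{4/3}^3$. Therefore $\|Ga\|_{4/3}\lesssim\sigma^{-1/4}$.

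Put $\theta=\sigma^{-0.05}$, so that the error in Eq.~(\ref{model}) is $o(\theta)$. At $v=0$ we have $\int|M|^3\lesssim\sigma^{-1}$, so $\bar a\ge\hat V-\theta$ on $B$. While this inequality holds, the negative part $a_-$ is at most $2\theta$. It is supported where $\hat V\le2\theta$, and there $\rho\ge|k|\gtrsim\sqrt{\ln\sigma}/\sigma$. Its contribution to $(Ga)^{*3}$ is thus
\[
\lesssim\|Ga_-\|_2\|Ga\|_{4/3}^2\lesssim\theta(\ln\sigma)^{-1/4}.
\]
It follows that
\begin{equation}
\min(a,\bar a)\ge\hat V+\Gamma(Ga_+)^{*3}-o(\theta).
\label{pos}
\end{equation}
This improves the assumed inequality, so it holds along the whole family.

Now take $\epsilon^2=\lambda V_0$. Fix $0<\alpha<1$ and $k_0>0$, and let $\Omega=\{|k|\le k_0/\sigma\}$. Put $\phi=\alpha G\hat V{\bf 1}_\Omega$ and $\varphi=Ga{\bf 1}_\Omega-\phi$. For large $\sigma$, Eq.~(\ref{pos}) gives $\varphi>0$ and $D\varphi\ge3\Gamma\,\phi*\phi*\varphi$ on $\Omega$. Schur's test with weight $\varphi$ yields
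\begin{equation}
3\Gamma\|\phi*\hat h\|_2^2\le\|h\|_D^2
\label{schur}
\end{equation}
for every $\hat h\ge0$ supported in $\Omega$.

Rescale by $k=(\xi,\epsilon\zeta)/\sigma$, and fix a smooth $\hat h(\xi,\zeta)\ge0$ with compact support away from $\xi=0$. As $\sigma\to\infty$,
\[
D/\epsilon^2\to1+\zeta^2/\xi^2+\pi\xi^2/(8\lambda q).
\]
We apply Fatou's lemma to Eq.~(\ref{schur}) as $\sigma\to\infty$, then as $k_0\to\infty$ and $\alpha\to1$, and finally as $q\to\infty$. In the rescaled variables, the result is
\[
3\Gamma\|\Phi h\|_2^2\le\lambda^2\big\|(1+\zeta^2/\xi^2)^{1/2}\hat h\big\|_2^2,\qquad
\Phi(X,Y)=\frac1{8\pi}\int\frac{e^{i(\xi X+\zeta Y)-\xi^2/8}}{1+\zeta^2/\xi^2}\,d\xi\,d\zeta .
\]
The function $\Phi$ is bounded and continuous, with $\Phi(0)=1$. Take $h=h_0\cos(\xi_0X)$, where $\hat h_0\ge0$ is smooth with compact support. Letting $\xi_0\to\infty$ gives $3\Gamma\|\Phi h_0\|_2^2\le\lambda^2\|h_0\|_2^2$. Concentrating $h_0$ at the origin gives $3\Gamma\le\lambda^2$, which completes the proof of Theorem 2. $\square$

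\end{document}
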